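\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ch}{\operatorname{char}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oP}{\overline{P}}

\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}
\begin{document}

\title{The radical of algebras defined by permutation relations of periodic type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subgroup $H$ of $\Sym_n$ defines an algebra and a group, with generators
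$a_1,\dots,a_n$, in which all products $a_{\sigma(1)}\cdots a_{\sigma(n)}$,
$\sigma\in H$, coincide. Ced\'o, Jespers and Okni\'nski proved that for
$H=\Alt_n$ the Jacobson radical of the algebra is nilpotent, finitely generated
and determined by a congruence, and they asked whether this is so for every $H$.
We describe the radical for a class of permutation groups that includes the
alternating groups of degree at least $4$ and all groups containing
$(1,2,\dots,n)$. We then show that each of the three properties can fail within
this class. In particular, for a suitable $H$ the associated group contains every
finitely presented group and, over every field, the radical is neither nilpotent
nor finitely generated.
\end{abstract}

\section{Introduction}

An algebra presented by equalities between words of equal length is the algebra
of a graded monoid. One may hope to read off its radical from this monoid and
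from the group with the same presentation. Ced\'o, Jespers and Okni\'nski
\cite{CJO1} proposed to do so for permutation relations. For a subgroup $H$ of
the symmetric group $\Sym_n$, put
$$S_n(H)=\langle a_1,\dots,a_n\mid
a_1a_2\cdots a_n=a_{\sigma(1)}a_{\sigma(2)}\cdots a_{\sigma(n)},\ \sigma\in H\rangle ,$$
and let $G_n(H)$ be the group given by these generators and relations. The
algebras in question are the monoid algebras $K[S_n(H)]$ over a field $K$.

In most of the cases treated so far the Jacobson radical is zero. This holds for
$H=\Sym_n$ and for the group generated by $\lambda=(1,2,\dots,n)$ \cite{CJO1},
and for intransitive $H$ \cite[Corollary~2.2]{CJO2}. By work of Ced\'o, Jespers
and Klein, it also holds for abelian $H$ \cite{CJK1}, for groups in which
$\lambda$ generates a subgroup of index $2$ \cite{CJK2}, and for a regular
representation of a generalized quaternion group \cite{CJK3}. The alternating
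groups behave differently. The main theorem of \cite{CJO2}, completed for $n=4$
in \cite{CJO3}, shows that for $n\geq4$ the group $G_n(\Alt_n)$ is a central
extension of $\Z^n$ with kernel of order $2$. It also shows that the radical of
$K[S_n(\Alt_n)]$, which is often nonzero, is nilpotent, finitely generated and
determined by a congruence. Problems 4 and 5 of \cite{CJO1}, recalled in
\cite{CJO2}, ask whether these three properties hold for every $H$, and whether
the Jacobson radical equals the prime radical. Problem 1 asks whether $G_n(H)$ is
always residually finite. We know of no earlier solution of these problems.

Here we describe the radical for a class of groups that contains the alternating
groups, and we show that none of the three properties holds throughout this class.

Some notation is needed. Let $n\geq3$, $M=S_n(H)$, $G=G_n(H)$ and
$z=a_1\cdots a_n$. Both $M$ and $G$ are graded by $\deg a_i=1$. We write
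$\langle\,\cdot\,\rangle$ and $\gr(\,\cdot\,)$ for generated submonoids and
subgroups, and $\J$ and $\B$ for the Jacobson and prime radicals. For a
congruence $\eta$ on $M$, let $I(\eta)$ be the ideal of $K[M]$ spanned by the
elements $u-v$ with $(u,v)\in\eta$. Let $\rho$ be the least cancellative
congruence on $M$, let $\oM=M/\rho$, and let $\pi\colon K[M]\to K[\oM]$ be the
natural map. Finally, $N$ denotes the largest ideal of $K[M]$ contained in the
subspace $K[zM\cup Mz]$.

Let $d$ be a divisor of $n$. We call $H$ {\em $d$-periodic} if $\lambda^d\in H$
and $H$ preserves a partition of $\{1,\dots,n\}$ into more than $d$ blocks such
that
\begin{itemize}
\item[(P1)] any $d$ cyclically consecutive points lie in different blocks;
\item[(P2)] $H$ is transitive on the $d$-tuples of points from pairwise different
blocks.
\end{itemize}
We call $H$ {\em periodic} if it is $d$-periodic for some $d$. Taking singletons
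as blocks, we see that every group containing $\lambda$ is $1$-periodic, and that
for even $n$ every doubly transitive group containing $\lambda^2$ is
$2$-periodic. Thus $\Alt_n$ is periodic for all $n\geq4$.

\begin{theorem}\label{main1}
Let $K$ be a field and let $H$ be a $d$-periodic subgroup of $\Sym_n$.
\begin{itemize}
\item[(i)] The monoid $\oM$ embeds in $G$, and $G=\oM\langle\zeta\rangle^{-1}$
for a central element $\zeta\in\oM$.
\item[(ii)] We have
$$\J(K[M])=N\cap\pi^{-1}(\J(K[\oM])),\qquad
\B(K[M])=N\cap\pi^{-1}(\B(K[\oM])).$$
Every element of $N\cap I(\rho)$ generates a nilpotent ideal.
\item[(iii)] If $\ch(K)=0$, then $\J(K[\oM])=0$ and
$\J(K[M])=\B(K[M])=N\cap I(\rho)$.
\item[(iv)] If $\oM$ is finitely presented and $\J(K[\oM])$ is nilpotent, then
$\J(K[M])$ is nilpotent.
\item[(v)] If $\ch(K)=0$ and $d=1$, then $\J(K[M])=I(\eta)$ for a congruence
$\eta$. This ideal is finitely generated if $\oM$ is finitely presented.
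\end{itemize}
\end{theorem}

The closest earlier results are Lemma~2.4, Proposition~2.5 and Corollary~2.7 of
\cite{CJO2}, which assume that $z$, or a power of $z$, is central. The second
theorem shows that the stronger conclusions known for $\Alt_n$ do not extend.

\begin{theorem}\label{main2}
\begin{itemize}
\item[(i)] There is a periodic group $H$ such that every finitely presented group
embeds in $G$ and, for every field $K$, the ideals $\J(K[M])$ and $\B(K[M])$ are
neither nilpotent nor finitely generated. In fact, $\B(K[M])$ contains elements
of arbitrarily large index of nilpotency.
\item[(ii)] For every prime $p$ there is a periodic group $H$ such that, for
every field $K$ of characteristic $p$, neither $\J(K[M])$ nor $\B(K[M])$ is of
the form $I(\eta)$ for a congruence $\eta$ on $M$.
\end{itemize}
In both cases $H$ is an imprimitive wreath product $\Sym_q\wr\Sym_m$.
\end{theorem}

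Hence the questions of \cite{CJO1} on residual finiteness, congruences,
nilpotency and finite generation all have negative answers. The equality
$\J=\B$ holds for periodic $H$ in characteristic $0$. We do not decide this
equality in general, nor whether the radical is always determined by a congruence
in characteristic $0$. The degrees $n$ in Theorem~\ref{main2} are very large.

\section{General results}

In this section we show that, for periodic $H$, a suitable ideal of $M$ can take
over the role played by the central element $z^2$ in \cite{CJO2}. We use two
known facts. First, the Jacobson radical of a $\Z$-graded algebra is homogeneous,
and its homogeneous elements of nonzero degree are nilpotent
\cite[Theorem~22.6]{Pcrossed}. Second, $\J(K[M])\subseteq K[zM\cup Mz]$ by
\cite[Proposition~2.6(ii)]{CJO2}. Thus
\begin{equation}\label{JN}
\B(K[M])\subseteq\J(K[M])\subseteq N .
\end{equation}
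If $H$ is transitive, then $z\in a_iM\cap Ma_i$ for every $i$.

\begin{proposition}\label{words}
Let $H$ be any transitive subgroup of $\Sym_n$. If $w\in M$ has degree $l$, then
$N^{2^l-1}\subseteq K[MwM]$.
\end{proposition}
\begin{proof}
Put $A=K[M]=N^0$. We use induction on $l$, the case $l=0$ being trivial. For
$l>0$ write $w=ua_i=a_jv$ and put $e=2^{l-1}-1$. By induction,
$N^e\subseteq AuA\cap AvA$. Since $N\subseteq zA+Az$, we get
$$N^{2e+1}\subseteq AuNvA\subseteq AuzA+AzvA .$$
Now $uz\in ua_iM=wM$ and $zv\in Ma_jv=Mw$.
\end{proof}

For the rest of this section $H$ is $d$-periodic, and hence transitive. A word in
$a_1,\dots,a_n$ is {\em transversal} if the indices of its letters lie in
pairwise different blocks. A {\em relator} is a word
$a_{\sigma(1)}\cdots a_{\sigma(n)}$ with $\sigma\in H$.

\begin{lemma}\label{move}
In $M$, the element $z$ commutes with every transversal word of length $d$.
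Moreover, for arbitrary $x_1,\dots,x_d\in\{a_1,\dots,a_n\}$,
\begin{equation}\label{shift}
(zx_1zx_2\cdots x_{d-1}z)\,x_d=x_1\,(zx_2zx_3\cdots x_dz).
\end{equation}
\end{lemma}
\begin{proof}
By (P1) and (P2), a transversal word $u$ of length $d$ is a prefix of a relator
$uv$. As $\lambda^d\in H$, the word $vu$ is also a relator. So $uz=uvu=zu$.

For $1\leq i<d$ we shall choose a relator $r_i=u_iw_iv_i$, with $u_i$ of length
$d-i$ and $v_i$ of length $i$. By (P1) and (P2), we may prescribe $v_iu_i$ to be
any transversal word of length $d$. By (P1), the word $w_i$ is then a product of
transversal words of length $d$.

Put $v_0=u_d=1$. Suppose that $i<d$ and that $v_{i-1}x_i$ is transversal. Choose
$u_i$ so that $v_{i-1}x_iu_i$ is transversal. Then choose a transversal word
$v_i$ that avoids the blocks of $u_i$ and of $x_{i+1}$. This is possible because
there are at least $d+1$ blocks. In the end $v_{i-1}x_iu_i$ is transversal for
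all $1\leq i\leq d$. Thus $x_1r_1x_2\cdots r_{d-1}x_d$ is a product of
transversal words of length $d$. It therefore commutes with $z$, which is
(\ref{shift}).
\end{proof}

Let $Z$ be the set of all elements $zx_1z\cdots x_{d-1}z$, where the $x_i$ are
generators. By (\ref{shift}),
$$T=ZM=MZ$$
is an ideal of $M$ contained in $zM\cap Mz$. In particular, $K[T]\subseteq N$.
For $\Alt_n$, ideals contained in $zM\cap Mz$ were already used in
\cite[Section~3]{CJO2}.

\begin{lemma}\label{rho}
For $u,v\in M$, we have $(u,v)\in\rho$ if and only if $T^r(u-v)T^r=0$ for some
$r\geq1$. The monoid $\oM$ has $G$ as its group of fractions.
\end{lemma}
\begin{proof}
We have $T\subseteq Ma_i$ and $T^{l+1}\subseteq T^lMa_i=T^la_i$ for all $i$ and
all $l\geq1$. By induction and symmetry,
\begin{equation}\label{div}
T^l\subseteq Mw\cap wM\qquad\mbox{whenever } \deg w\leq l .
\end{equation}
The condition in the statement defines a congruence, because each $T^r$ is an
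ideal. This congruence is clearly contained in $\rho$. It is also cancellative:
given $x,y\in M$, (\ref{div}) yields $T^{r+l}\subseteq T^rx\cap yT^r$ for large
$l$. So it equals $\rho$.

By (\ref{div}), the cancellative monoid $\oM$ satisfies both Ore conditions. It
therefore embeds in its universal group, as a group of fractions. This universal
group is $G$.
\end{proof}

From now on we regard $\oM$ as a submonoid of $G$.

\begin{lemma}\label{zeta}
In $G$, the element $z$ commutes with all elements of degree divisible by $d$.
There is an element $\zeta\in\oM$, central in $G$, such that every $g\in G$
satisfies $g\zeta^j\in\pi(T)$ for all large $j$.
\end{lemma}
\begin{proof}
Let $G^*$ be the subgroup generated by the transversal words of length $d$, and
let $0\leq j<d$. Two transversal words of length $j$ that differ in one letter
meet at most $j+1$ blocks. So the same suffix completes both to transversal words
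of length $d$, and they lie in the same right coset of $G^*$. Any two transversal
words of length $j$ are joined by a sequence of such one-letter changes. Hence
they all lie in one coset $G^*_j$. Put $G^*_d=G^*_0=G^*$.

Given $a_i$, we may represent $G^*_j$ by a word that avoids the block of $i$. So
$G^*_ja_i=G^*_{j+1}$. It follows that $G^*$ has index at most $d$. Hence it
consists of all elements of degree divisible by $d$, and by Lemma~\ref{move} its
center contains $z$.

The conjugates $z_j=a_{j+1}\cdots a_na_1\cdots a_j$ of $z$, for $0\leq j<d$, are
then central in $G^*$, and each generator permutes them cyclically. Thus
$\zeta=z_0z_1\cdots z_{d-1}\in\oM$ is central in $G$. Since $\zeta\in a_i\oM$ for
all $i$, we have $G=\oM\langle\zeta\rangle^{-1}$. Finally, fix $t\in\pi(T)$. For
$g\in G$ and large $j$ we have $t^{-1}g\zeta^j\in\oM$, so $g\zeta^j\in\pi(T)$.
\end{proof}

\section{The group $G_n(\Sym_q\wr\Sym_m)$}\label{wreath}

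The group $G_n(H)$ depends on the way the points permuted by $H$ are numbered. In
this section we encode a group presentation in a numbering of the points of a
wreath product.

Let $F$ be the free group on $y_0,y_1$ and let $q\geq2$. Throughout this section,
$\R$ is a set of positive words of length $q$ in $y_0,y_1$ such that
\begin{itemize}
\item[(R)] $\R$ is invariant under the interchange of $y_0$ and $y_1$, it
contains $y_0^q$, and one of its words has the factor $y_1y_0$.
\end{itemize}
Let $R$ be the normal closure of $\R$ in $F$, and let $Q=F/R$.

We write $[g,h]=ghg^{-1}h^{-1}$ and $g^h=h^{-1}gh$. A prime denotes the
commutator subgroup. If a group $\Gamma$ is graded with all its generators of
degree $1$, then $\Gamma^+$ denotes the subgroup of elements of even degree. If
there are at least three generators, then $\Gamma^+$ is generated by the products
$uv$ of two distinct generators. Indeed, $uv^{-1}=(uw)(vw)^{-1}$,
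$u^{-1}v=(wu)^{-1}(wv)$ and $u^2=(uv^{-1})(vu)$.

We now define $H$. Put $k=|\R|+8$. Define $\varepsilon_{i,l}\in\{0,1\}$, for
$1\leq i\leq k$ and $0\leq l<q$, so that $\varepsilon_{i,l}=0$ for $i\leq8$ and
the words $y_{\varepsilon_{i,0}}\cdots y_{\varepsilon_{i,q-1}}$, $9\leq i\leq k$,
enumerate $\R$. Put
$$\nu=4q(k+1),\qquad d=8\nu,\qquad \ell=qd,\qquad m=4\ell,\qquad n=qm .$$
Let
$$t_{i,l}=4(iq+l)+ld+\varepsilon_{i,l},$$
except for the following four modifications:
\begin{center}
\begin{tabular}{ll}
$t_{3,0}$ is decreased by $2$, & $t_{6,q-1}$ is increased by $2$,\\
$t_{7,0}$ is decreased by $2\ell$, & $t_{8,0}$ is decreased by $2\ell+3\nu$.
\end{tabular}
\end{center}
Put $E_i=\{t_{i,0}<\dots<t_{i,q-1}\}$. The following properties are immediate.
\begin{itemize}
\item[(E1)] The $t_{i,l}$ are pairwise incongruent modulo $d$, and
$t_{i,l}\equiv\varepsilon_{i,l}\pmod 2$. The residue of $t_{8,0}$ modulo $d$ lies
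in $(5\nu,6\nu)$, and all the other residues lie in $[0,\nu)$.
\item[(E2)] The numbers $t_{7,0}$ and $t_{8,0}$ lie in $(-3\ell,-\ell)$. All the
other $t_{i,l}$ lie in $[1,\ell]$.
\item[(E3)] We have $t_{i,l+1}-t_{i,l}\geq d+3$. Both values $d+3$ and $d+4$
occur, the first one by (R).
\end{itemize}

Call an integer {\em free} if it is not congruent modulo $d$ to any $t_{i,l}$.
Identify $\{1,\dots,n\}$ with $\Z/n\Z$. By (E1), the images of the sets
$$E_i+jd\quad(1\leq i\leq k,\ j\in\Z),\qquad\quad f+m\Z\quad(f\mbox{ free})$$
partition $\Z/n\Z$ into $m$ blocks of size $q$. Let $X$ be the set of these
blocks, and let $H\cong\Sym_q\wr\Sym_m$ be the full stabilizer of the partition.
Clearly $\lambda^d\in H$. By (E2) and (E3), any $d+3$ cyclically consecutive
points lie in different blocks. So $H$ is $d$-periodic.

Let $V$ be an interval of at most $m$ integers, and suppose that $\tau\in H$
moves only points of $V$. Then $V\subseteq(jd,jd+n]$ for some $j$, and
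$a_{\sigma(jd+1)}\cdots a_{\sigma(jd+n)}=z$ for every $\sigma\in H$. Cancelling
in $G=G_n(H)$, we obtain
\begin{equation}\label{local}
\prod_{i\in V}a_{\sigma(i)}=\prod_{i\in V}a_{\sigma\tau(i)}\qquad(\sigma\in H),
\end{equation}
where the products are taken in increasing order of $i$.

\begin{lemma}\label{labels}
If two generators $x,y$ of $G$ have their indices in the same block, then
$y^{-1}x$ is central in $G$.
\end{lemma}
\begin{proof}
Apply (\ref{local}) to the transposition of two consecutive points of a block at
distance $d+3$ or $d+4$. The points between them lie in pairwise different
blocks. Hence $xwy=ywx$ whenever $w$ has length $d+2$ or $d+3$ and $xw$ is
transversal. This says that $y^{-1}x$ commutes with $wy$.

Let $u$ be a generator from another block. Choose $w$ of length $d+2$ such that
$xuw$ is transversal. Then $y^{-1}x$ commutes with $wy$ and with $uwy$, and hence
with $u$. As $u$ was arbitrary, $y^{-1}x$ commutes with $w$, and therefore with
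$y$. So any two generators from the same block commute, and $y^{-1}x$ commutes
with all generators.
\end{proof}

Let $P$ be the quotient of $G$ obtained by identifying the generators within each
block. By Lemma~\ref{labels}, the kernel of $G\to P$ is central. We regard $X$ as
the generating set of $P$ and call its elements {\em letters}. If $\xi_i$ denotes
the block containing $i$, then
$$P=\gr\bigl(X\mid \sigma(\xi_1\cdots\xi_n)=\xi_1\cdots\xi_n,\
\sigma\in\Sym(X)\bigr).$$
Thus a relation of $P$ remains valid when the letters are renamed by a
permutation. Suppose that an interval $V$ of at most $m$ integers contains
$E_i\cup E_j$, and let $\tau$ be the transposition of the letters $E_i$ and
$E_j$. Then (\ref{local}) gives
\begin{equation}\label{swap}
W=\tau(W)\ \mbox{ in } P,\qquad\mbox{where } W=\prod_{h\in V}\xi_h .
\end{equation}

The next two lemmas extract short relations from (\ref{swap}). Number the
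positions of a word $1,2,\dots$, and call a position {\em special} if it is
divisible by $d$. Given distinct letters $a,b$, call a positive word
{\em $(a,b)$-clean} if it has length at most $\ell$, it contains neither $a$ nor
$b$, and no letter in a special position occurs again further to the right.

\begin{lemma}\label{clean}
Let $w,w'$ be $(a,b)$-clean words of equal length that agree in all special
positions. Then $(a^{-1}b)^w=(a^{-1}b)^{w'}$ in $P$.
\end{lemma}
\begin{proof}
Put $\delta=a^{-1}b$. We use induction on the length $j$, the case $j=0$ being
trivial. Write $w=w_1u$ and $w'=w_2v$ with $u,v\in X$. By induction,
$\delta^{w_1}=\delta^{w_2}$. So we may assume that $u\neq v$, and then $d\nmid j$.

One of $t_{7,0}+j$ and $t_{8,0}+j$ is free. Indeed, if the latter is not free,
then by (E1) its residue lies in $[0,\nu)$. Since
$t_{7,0}-t_{8,0}\equiv3\nu-4q\pmod d$, the residue of the former then lies in
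$(2\nu,4\nu)$. So choose $i\in\{7,8\}$ such that $t+j$ is free, where
$t=t_{i,0}$.

Apply (\ref{swap}) to the interval $V=[t,\ell]$ and the letters $a_0=E_i$ and
$b_0=E_1$. By (E2), $t+j<0$, and the relation has the form
$$a_0w_0u_0Y=b_0w_0u_0\,\tau(Y),$$
where $w_0$ has length $j-1$ and $w_0u_0$ contains neither $a_0$ nor $b_0$. The
special positions of $w_0$ carry the letters $E_i+d,E_i+2d,\dots$, and by (E2)
each of these occurs only once in $w_0u_0$. Thus $w_0$ is $(a_0,b_0)$-clean.

Since $t+j$ is free and $|V|\leq m$, the letter $u_0$ occurs only once on each
side of the relation. Since $a_0$ is repeated, some letter $v_0$ does not occur
at all. Renaming $u_0$ as $v_0$, we get
$$(a_0^{-1}b_0)^{w_0u_0}=Y\tau(Y)^{-1}=(a_0^{-1}b_0)^{w_0v_0}.$$

The letters $a,b,u,v$ and the letters in the special positions of $w_1$ are
pairwise distinct. So some permutation of $X$ maps $a_0,b_0,u_0,v_0$ to
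$a,b,u,v$, and maps $w_0$ to an $(a,b)$-clean word $w_3$ that agrees with $w_1$
in the special positions. Then $\delta^{w_3u}=\delta^{w_3v}$. By induction,
$\delta^{w_3}=\delta^{w_1}=\delta^{w_2}$, and the assertion follows.
\end{proof}

\begin{lemma}\label{pairs}
If $a,b,u,v$ are distinct letters, then both $a^{-1}b$ and $ba^{-1}$ commute with
$uv$ in $P$.
\end{lemma}
\begin{proof}
For $i\in\{1,3,5\}$, apply (\ref{swap}) to the letters $E_i,E_{i+1}$ and the
interval $V_i=[t_{i,0},t_{i+1,q-1}]\subseteq[1,\ell]$. Rename these two letters
as $a,b$, and let $\tau=(a,b)$. We obtain three relations $W_i=\tau(W_i)$.

We shall replace letters of $W_i$, one position at a time, by new letters. The
new letters are pairwise distinct and do not occur in $W_i$. There are enough of
them because $m=4\ell$. The rule is as follows. If
$W'xW''=\tau(W')\,x\,\tau(W'')$ and
\begin{equation}\label{rule}
(x^{-1}y)^{W''}=(x^{-1}y)^{\tau(W'')},
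\end{equation}
then multiplying the two equalities gives $W'yW''=\tau(W')\,y\,\tau(W'')$.

First let $i\in\{1,3\}$. Call a point of $V_i$ {\em fixed} if it lies in
$(E_i\cup E_{i+1})-jd$ for some $j\geq0$. A letter of $W_i$ that occurs at a
fixed point occurs only at fixed points. Working from right to left, we replace
the letters at all other points by new letters. Consider the step at a point $h$,
with old letter $x$ and new letter $y$. The part $W''$ to the right of $h$
contains neither $x$ nor $y$. As $h$ is not fixed, neither are $h+d,h+2d,\dots$.
So the special positions of $W''$ carry new letters. Therefore $W''$ and
$\tau(W'')$ are $(x,y)$-clean and agree in the special positions, and
(\ref{rule}) holds by Lemma~\ref{clean}.

Translation by $8q$ maps $E_1\setminus\{t_{1,0}\}$ onto
$E_3\setminus\{t_{3,0}\}$, and $E_2$ onto $E_4$. It maps $V_1$, without its first
point, onto $V_3$, without its first three points $12q-2$, $12q-1$, $12q$. On
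these intervals it matches the fixed points, and it matches the pairs of fixed
points that carry equal letters. The points $12q-1$ and $12q$ of $V_3$ are not
fixed. So, after renaming, the two resulting relations read
$$aY=b\,\tau(Y)\qquad\mbox{and}\qquad a\,uv\,Y=b\,uv\,\tau(Y),$$
with the same word $Y$. Hence $a^{-1}b=Y\tau(Y)^{-1}=(a^{-1}b)^{uv}$. This proves
the first assertion.

Consequently, $x^{-1}y$ commutes with every element of even degree in
$\gr(X\setminus\{x,y\})$. So (\ref{rule}) holds whenever $W''$ and $\tau(W'')$
contain neither $x$ nor $y$. Working from right to left again, we can now replace
all letters other than $a,b$ in $W_1$ and in $W_5$ by new letters. Translation by
$16q$ maps $E_1,E_2$ onto $E_5,E_6$, except that the last point of $E_6$ lies two
steps further to the right. After renaming, we therefore obtain relations
$$Y_1b=\tau(Y_1)\,a\qquad\mbox{and}\qquad Y_1\,uv\,b=\tau(Y_1)\,uv\,a .$$
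Hence $ba^{-1}=Y_1^{-1}\tau(Y_1)=uv\,ba^{-1}(uv)^{-1}$.
\end{proof}

\begin{lemma}\label{kappa}
The element $\kappa=[a^{-1}b,a^{-1}c]$ of $P$ does not depend on the choice of
distinct letters $a,b,c$. Its normal closure $C$ is central in $P^+$. In
$\oP=P/C$ we have $aub=bua$ for all distinct letters $a,u,b$.
\end{lemma}
\begin{proof}
Fix $a$, and put $x_b=a^{-1}b$ for $b\neq a$. Let $a,b,c,u$ be distinct. By
Lemma~\ref{pairs}, $x_u$ commutes with $x_b^{-1}x_c=b^{-1}c$. By the same lemma,
$x_u=(ua^{-1})^a$ commutes with $x_bx_c^{-1}=(bc^{-1})^a$.

The first property gives $[x_b,x_u]=[x_c,x_u]$, and hence also
$[x_u,x_b]=[x_u,x_c]$. So $\kappa_a=[x_b,x_c]$ is independent of the ordered pair
$(b,c)$ of distinct letters. A direct computation now gives
$$\kappa_b=[b^{-1}a,b^{-1}c]=[x_b^{-1},x_b^{-1}x_c]
=x_b^{-2}[x_c,x_b]x_b^{2}=\kappa_a^{x_b^2}.$$
Let $a,b,c,u,v$ be distinct. The second property gives $g^{x_b}=g^{x_c}$ for all
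$g\in\gr(x_u,x_v)$. Taking $g=\kappa_a=[x_u,x_v]$, we see that
$\mu=\kappa_a^{x_b}$ is independent of $b$. Then
$\mu=\kappa_a^{x_u}\in\gr(x_u,x_v)$, and so
$\kappa_b=\mu^{x_b}=\mu^{x_c}=\kappa_c$. This proves the first assertion.

For distinct $u,v$, we can write $\kappa$ using three other letters. So $\kappa$
commutes with $uv$ by Lemma~\ref{pairs}. Thus $\kappa$, and hence $C$, lies in
the center of $P^+$.

Finally, in $\oP$ the element $a^{-1}b$ commutes with $uv$ and with $a^{-1}v$. So
it commutes with $ua$. This means that $bua=aub$.
\end{proof}

Thus $\oP$ is a quotient of
$$\Gamma=\gr(X\mid aub=bua\ \mbox{ for all distinct } a,u,b\in X).$$
Let $s$ be an element of order $2$ that acts on the direct power $F^X$ by
interchanging $y_0$ and $y_1$ in each factor. Let $\iota_a\colon F\to F^X$ be the
inclusion of the factor with index $a$. The rule $\varphi(a)=\iota_a(y_0)s$
defines a homomorphism $\varphi\colon\Gamma\to F^X\rtimes\gr(s)$, because
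\begin{equation}\label{phi}
\varphi(b_1b_2b_3\cdots b_r)
=\iota_{b_1}(y_0)\,\iota_{b_2}(y_1)\,\iota_{b_3}(y_0)\cdots s^r .
\end{equation}
The next lemma is a variant of the known description of the Stallings--Bieri
subgroups of direct products of free groups; compare Dicks and Leary \cite{DL}.
We give a direct proof.

\begin{lemma}\label{half}
The map $\varphi$ restricts to an isomorphism $(\Gamma^+)'\to(F')^X$.
\end{lemma}
\begin{proof}
If $\{a,b\}\cap\{u,v\}=\emptyset$, where $a=b$ and $u=v$ are allowed, then
\begin{equation}\label{comm}
au\cdot bv=bu\cdot av=bv\cdot au .
\end{equation}
For distinct letters $a,u,v$, define $\theta_{a,u,v}\colon F\to\Gamma^+$ by
$y_0\mapsto av$ and $y_1\mapsto ua$. Replacing $v$ by a fourth letter $v'$
multiplies $av$ by $(uv)^{-1}(uv')$. Replacing $u$ by a fourth letter $u'$
multiplies $ua$ by $(u'v)(uv)^{-1}$. By (\ref{comm}), both factors commute with
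$av$ and with $ua$. So the restriction $\theta_a$ of $\theta_{a,u,v}$ to $F'$ is
independent of $u$ and $v$.

The subgroup $\Gamma_a=\theta_a(F')$ is normalized by all $av$ and $ua$. By
(\ref{comm}), it is centralized by all $uv$ with $a,u,v$ distinct. So it is
normal in $\Gamma^+$. By (\ref{phi}), $\varphi\theta_a(f)=\iota_a(f)$ for
$f\in F'$. Hence $\varphi$ maps the product $\Pi$ of the subgroups $\Gamma_a$
isomorphically onto $(F')^X$.

Clearly $\Pi\subseteq(\Gamma^+)'$, and it remains to show that $\Gamma^+/\Pi$ is
abelian. Two kinds of pairs of generators are not covered by (\ref{comm}). A pair
$av,ua$ with $u\neq v$ commutes modulo $\Gamma_a$. For a pair $av,va$, write
$va=(vw)(uw)^{-1}(ua)$ with two further letters $u,w$. By the cases already
treated, each of the three factors commutes with $av$ modulo $\Pi$.
\end{proof}

By (R), the element $s$ also acts on $Q^X$. We can now state the main result of
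this section.

\begin{proposition}\label{structure}
The rule $\psi(a_i)=\iota_{\xi_i}(y_0)s$ defines a homomorphism
$\psi\colon G\to Q^X\rtimes\gr(s)$. It maps $\Lambda=(G^+)'$ onto $(Q')^X$, and
$\Lambda\to(Q')^X$ is a composition of three epimorphisms with central kernels.
\end{proposition}
\begin{proof}
Let $w=\sigma(\xi_1\cdots\xi_n)$, with $\sigma\in\Sym(X)$. The numbers $d,m,n$
are even. By (\ref{phi}), (E1) and (R), the element $\varphi(w)$ lies in $F^X$,
and each of its coordinates is a cyclic shift of a word of $\R$. So $\psi$ is
well defined and factors through $P$. The elements
$\psi(a^{-1}b)=\iota_a(y_1)^{-1}\iota_b(y_1)$ commute with one another, so $\psi$
also factors through $\oP$. Using Lemma~\ref{half}, we obtain epimorphisms
$$\Lambda\longrightarrow(P^+)'\longrightarrow(\oP^{\,+})'\longrightarrow(Q')^X .$$
The first two have central kernels, by Lemmas~\ref{labels} and~\ref{kappa}.

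Identify $(\Gamma^+)'$ with $(F')^X$ by means of $\varphi$, and let $\Omega$ be
the kernel of $(\Gamma^+)'\to(\oP^{\,+})'$. The kernel of the third map is
$(F'\cap R)^X/\Omega$. Fix $a\in X$ and put
$\Omega_a=\{f\in F'\mid\iota_a(f)\in\Omega\}$. This subgroup is normal in $F$,
because $\Omega$ is normal in $\Gamma$ and $\varphi(\Gamma^+)$ projects onto each
factor $F$.

Let $r\in\R$. Using one of the blocks $E_9,\dots,E_k$, we can choose $\sigma$ so
that the coordinate $a$ of $\varphi(w)$ equals $r$. The word $w$ represents the
image of $z$ in $\oP$. By Lemma~\ref{zeta}, this image commutes with all elements
of degree $0$. Hence $\iota_a([f,r])=[\iota_a(f),\varphi(w)]\in\Omega$ for all
$f\in F'$. So the centralizer of $F'/\Omega_a$ in $F$ contains $\R$. Being
normal, it contains $R$. Therefore $(F'\cap R)^X/\Omega$ is central in
$(F')^X/\Omega$.
\end{proof}

\section{Proof of Theorems~\ref{main1} and~\ref{main2}}

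We begin with Theorem~\ref{main1}. So let $H$ be any $d$-periodic group.

\medskip
{\it Proof of Theorem~\ref{main1}(i).} This follows from Lemmas~\ref{rho}
and~\ref{zeta}.

\medskip
{\it Proof of Theorem~\ref{main1}(ii).} By Proposition~\ref{words},
$N^e\subseteq K[T]$ for some $e$. So, by Lemma~\ref{rho}, for each finitely
generated ideal $L\subseteq I(\rho)$ there is an $r$ such that
\begin{equation}\label{kill}
N^rLN^r=0 .
\end{equation}
If also $L\subseteq N$, then $L^{2r+1}=0$. This proves the last assertion.

By (\ref{kill}), every prime ideal of $K[M]$ contains $N$ or $I(\rho)$. Hence
$N\cap\pi^{-1}(\J(K[\oM]))$ lies in every primitive ideal, and
$N\cap\pi^{-1}(\B(K[\oM]))$ lies in every prime ideal. The reverse inclusions
follow from (\ref{JN}) and the surjectivity of $\pi$.

\medskip
{\it Proof of Theorem~\ref{main1}(iii).} By (i),
$L=\J(K[\oM])\langle\zeta\rangle^{-1}$ is an ideal of $K[G]$. It is homogeneous,
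and its homogeneous elements are nilpotent. Let $G_0$ be the subgroup of elements
of degree $0$. If $L\neq0$, then $L\cap K[G_0]$ is a nonzero nil ideal of
$K[G_0]$. A group algebra in characteristic $0$ has no such ideal
\cite[Theorem~2.3.1]{Passman}. So $\J(K[\oM])=0$, and (ii) applies.

\medskip
{\it Proof of Theorem~\ref{main1}(iv).} If $\oM$ is finitely presented, then
$I(\rho)$ is finitely generated. So (\ref{kill}) holds for $L=I(\rho)$, and
$N\cap I(\rho)$ is nilpotent. If $\J(K[\oM])$ is nilpotent, then a power of
$\J(K[M])$ lies in $N\cap I(\rho)$.

\medskip
{\it Proof of Theorem~\ref{main1}(v).} Here $z$ is central by Lemma~\ref{move},
so $N=zK[M]$. As $\oM$ is cancellative, (iii) gives $\J(K[M])=zI(\rho)$. This
ideal equals $I(\eta)$, where $\eta$ is the union of $\rho\cap(zM\times zM)$ and
the equality relation. It is finitely generated if $I(\rho)$ is.

\medskip
For Theorem~\ref{main2} we have to choose $\R$. Let $\Theta=\gr(x,y)$ be a group
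in which $x^3=y^2=1$, that is, a quotient of $\PSL_2(\Z)$. Define
$\theta\colon F\to\Theta$ by $\theta(y_0)=x$ and $\theta(y_1)=yxy$. The image
$\theta(F)$ has index at most $2$.

For a multiple $q\geq6$ of $3$, let $\R_q$ be the set of all positive words of
length $q$ in $\ker\theta$. It is invariant under the interchange of $y_0$ and
$y_1$, and it contains $y_0^q$ and $y_1^3y_0^{q-3}$. So it satisfies (R). Put
$Q_q=\gr(y_0,y_1\mid\R_q)$. Then $\theta$ and $s\mapsto y$ induce an epimorphism
$Q_q\rtimes\gr(s)\to\Theta$. In $Q_q$, the element $\omega=y_0^3=y_1^3$ is
central and $\omega^{q/3}=1$.

\begin{lemma}\label{approx}
If $f\in\ker\theta$ has total exponent sum $3e$, then $f=\omega^e$ in $Q_q$ for
all large multiples $q$ of $3$.
\end{lemma}
\begin{proof}
Suppose that $f$ has $j$ letters with exponent $-1$. Replacing each $y_i^{-1}$ by
$y_i^2$, we get a positive word $f_1\in\ker\theta$ of length $3(e+j)$, and
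$f_1=f\omega^j$ in $Q_q$. For $q\geq3(e+j)$, the word $f_1y_0^{q-3(e+j)}$ belongs
to $\R_q$. Hence $f\omega^{q/3-e}=1$.
\end{proof}

{\it Proof of Theorem~\ref{main2}(i).} We use three known results.
\begin{itemize}
\item There is a finitely presented acyclic group $U$ that contains every
finitely presented group \cite{Bridson}; see also \cite{BDM}.
\item Every countable group embeds in a quotient of $\PSL_2(\Z)$
\cite{Levin,Neumann}.
\item There is a finitely presented torsion-free group $D$ with unsolvable word
problem \cite{CM}.
\end{itemize}

Choose $\Theta$ containing $U$. As $U$ is perfect, $U\subseteq\theta(F)$, and so
$U\subseteq\theta(F')$. Lift the generators of a finite presentation of $U$ to
$F'$. The defining relators then become finitely many elements of
$F'\cap\ker\theta$. By Lemma~\ref{approx}, we can fix $q$ so that all of them are
trivial in $Q_q$. We obtain a homomorphism $U\to Q_q'$. It is injective, since it
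lifts the inclusion of $U$ in $\Theta$.

Let $H$ be the group constructed from $\R_q$ in Section~\ref{wreath}. Since
$H_1(U,\Z)=H_2(U,\Z)=0$, every central extension of $U$ splits. So the embedding
of $U$ in a factor of $(Q_q')^X$ lifts through the three epimorphisms of
Proposition~\ref{structure}. Thus $\Lambda\subseteq G$ contains every finitely
presented group.

In particular, we may assume that $D\subseteq\Lambda$. Then all elements of $D$
have degree $0$. Let $\Sigma$ be a finite generating set of $D$ that is closed
under inversion. By Lemma~\ref{zeta}, there are $j\geq1$ and elements $u_g\in T$,
for $g\in\Sigma\cup\{1\}$, such that $\pi(u_g)=g\zeta^j$. Let $K$ be any field.
For a nonempty word $w=g_1\cdots g_l$ in $\Sigma$, put
$$\alpha_w=u_{g_1}\cdots u_{g_l}-u_1^{\,l}\in K[T].$$
This element is homogeneous of positive degree, and
$\pi(\alpha_w)=(w-1)\zeta^{jl}$. There are two cases.
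\begin{itemize}
\item If $w=1$ in $D$, then $\alpha_w\in N\cap I(\rho)\subseteq\B(K[M])$, by
Theorem~\ref{main1}(ii).
\item If $w\neq1$ in $D$, then $w$ has infinite order. So $\alpha_w$ is not
nilpotent, and hence $\alpha_w\notin\J(K[M])$.
\end{itemize}
On the other hand, the word problem of $M$ is solvable, because its relations
preserve length.

Suppose that there is an $e$ such that $\alpha^e=0$ for all $\alpha\in\B(K[M])$.
Then $w=1$ if and only if $\alpha_w^e=0$. The latter can be decided by a finite
computation over the prime field, which contradicts the choice of $D$. So the
indices of nilpotency of the elements of $\B(K[M])$ are unbounded, and neither
radical is nilpotent.

Suppose next that one of the two radicals is finitely generated. Let
$\beta_1,\dots,\beta_r$ be the homogeneous components of its generators, and let
$L$ be the ideal they generate. Since $\J(K[M])$ is homogeneous,
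$\B(K[M])\subseteq L\subseteq\J(K[M])$. So $w=1$ if and only if $\alpha_w\in L$.
This holds if and only if $\alpha_w$ is a linear combination of the finitely many
elements $u\beta_iv$, with $u,v\in M$, that have the same degree as $\alpha_w$.
That is a finite linear system over the subfield $K_0$ generated by the
coefficients of the $\beta_i$. The field $K_0$ is a finite extension of a
rational function field over the prime field, so its arithmetic is computable.
Again we could decide whether $w=1$, a contradiction.

\medskip
{\it Proof of Theorem~\ref{main2}(ii).} Let $\Theta=\PSL_2(\Z/p_0\Z)$, where
$p_0=\max(p,5)$. This is a finite nonabelian simple quotient of $\PSL_2(\Z)$, and
$p$ divides its order. Note that $\theta(F')=\Theta$.

The elements of $\ker\theta$ with exponent sum divisible by $3$ form a subgroup
of finite index in $F$, which is therefore finitely generated. By
Lemma~\ref{approx}, we can fix $q$ so that its image in $Q_q$ lies in the finite
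group $\gr(\omega)$. Then $Q_q$ is finite. Let $H$ be the group constructed from
$\R_q$ in Section~\ref{wreath}.

By Proposition~\ref{structure}, the third term of the upper central series of
$\Lambda$ has finite index. By Baer's theorem \cite[14.5.1]{Robinson}, the fourth
term $\Delta=\gamma_4(\Lambda)$ of the lower central series is finite. It is
normal in $G$. Let $\chi\colon G\to\Theta$ be the composition of $\psi$, the
projection onto one coordinate, and the map $Q_q\rtimes\gr(s)\to\Theta$. Then
$\chi(\Lambda)=\Theta$, and so $\chi(\Delta)=\gamma_4(\Theta)=\Theta$.

Let $\ch(K)=p$ and extend $\chi$ linearly. An epimorphism of finite dimensional
algebras maps the radical onto the radical, and $\J(K[\Theta])\neq0$. So there is
$\beta\in\J(K[\Delta])$ with $\chi(\beta)\neq0$. Since $\Delta$ is finite and
normal, $\beta$ generates a nilpotent ideal of $K[G]$. By Lemma~\ref{zeta},
$\beta\zeta^j=\pi(\alpha)$ for some $j$ and some $\alpha\in K[T]\subseteq N$.
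Theorem~\ref{main1}(ii) now gives
\begin{equation}\label{witness}
\alpha\in\B(K[M])\qquad\mbox{and}\qquad\chi\pi(\alpha)\neq0 .
\end{equation}

Let $\eta$ be a congruence with $I(\eta)\subseteq\J(K[M])$, and let
$(u,v)\in\eta$. As $\Theta$ is finite, $\chi\pi\colon K[M]\to K[\Theta]$ is onto.
Hence $\chi\pi(u)-\chi\pi(v)\in\J(K[\Theta])$. The elements $g\in\Theta$ with
$g-1\in\J(K[\Theta])$ form a normal $p$-subgroup, which must be trivial. So
$\chi\pi(u)=\chi\pi(v)$. Thus $\chi\pi$ vanishes on $I(\eta)$. By
(\ref{witness}), $I(\eta)$ does not contain $\B(K[M])$, and so it equals neither
radical. This completes the proof.

\begin{thebibliography}{99}

\bibitem{BDM} G. Baumslag, E. Dyer and C. F. Miller III, On the integral homology
of finitely presented groups, Topology 22 (1983), 27--46.

\bibitem{Bridson} M. R. Bridson, The homology of groups, profinite completions,
and echoes of Gilbert Baumslag, in: Elementary Theory of Groups and Group Rings,
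and Related Topics, De Gruyter, 2020, 11--28.

\bibitem{CJK1} F. Ced\'o, E. Jespers and G. Klein, Finitely presented monoids and
algebras defined by permutation relations of abelian type, J. Pure Appl. Algebra
216 (2012); arXiv:1006.3266.

\bibitem{CJK2} F. Ced\'o, E. Jespers and G. Klein, Finitely presented algebras
defined by permutation relations of dihedral type, Internat. J. Algebra Comput.
26 (2016); arXiv:1412.3707.

\bibitem{CJK3} F. Ced\'o, E. Jespers and G. Klein, Construction of a two unique
product semigroup defined by permutation relations of quaternion type, J. Algebra
452 (2016).

\bibitem{CJO1} F. Ced\'o, E. Jespers and J. Okni\'nski, Finitely presented
algebras and groups defined by permutation relations, J. Pure Appl. Algebra 214
(2010); arXiv:0810.0352.

\bibitem{CJO2} F. Ced\'o, E. Jespers and J. Okni\'nski, Algebras and groups
defined by permutation relations of alternating type, J. Algebra 324 (2010);
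arXiv:0904.2447. Statements are numbered as in the arXiv version.

\bibitem{CJO3} F. Ced\'o, E. Jespers and J. Okni\'nski, The radical of the four
generated algebra of alternating type, Contemp. Math. 499 (2009), 1--26.

\bibitem{CM} D. J. Collins and C. F. Miller III, The word problem in groups of
cohomological dimension 2, in: Groups St Andrews 1997 in Bath, I, London Math.
Soc. Lecture Note Ser. 260, Cambridge Univ. Press, 1999, 211--218.

\bibitem{DL} W. Dicks and I. J. Leary, Presentations for subgroups of Artin
groups, Proc. Amer. Math. Soc. 127 (1999), 343--348.

\bibitem{Levin} F. Levin, Factor groups of the modular group, J. London Math.
Soc. 43 (1968), 195--203.

\bibitem{Neumann} P. M. Neumann, The SQ-universality of some finitely presented
groups, J. Austral. Math. Soc. 16 (1973), 1--6.

\bibitem{Passman} D. S. Passman, The Algebraic Structure of Group Rings, Wiley,
New York, 1977.

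\bibitem{Pcrossed} D. S. Passman, Infinite Crossed Products, Academic Press,
1989.

\bibitem{Robinson} D. J. S. Robinson, A Course in the Theory of Groups, second
edition, Springer, New York, 1996.

\end{thebibliography}

\end{document}
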